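\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}
\def\numbers{\begin{enumerate}[label=\arabic*{$^\circ$}.]}
\def\ends{\end{enumerate}}

\title{Universality of finite chambers via green mutation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

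\begin{document}

\begin{abstract}
The finite chambers of a quiver $Q$ consist of the central charges that induce a maximal
green sequence, that is, a finite BPS spectrum.
We prove that their union can have the homotopy type of any finite simplicial complex.
We also prove that deciding whether $Q$, or some quiver mutation equivalent to $Q$,
has a finite chamber is hard for the existential theory of the reals.
There are two steps.
First, every maximal green sequence extends to one of a larger quiver which is,
up to rotation, the only maximal green sequence in its whole mutation class.
Second, shuffles of $c$-sorting words of type $A_3$ satisfy Mn\"ev universality.
As a byproduct, we obtain quivers with at most six parallel arrows whose finite chambers are non-empty
but contain only integral central charges of doubly exponential size.

\vskip .3cm
\noindent{\it Key words:} maximal green sequence, $c$-sortable word, stability condition,
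finite chamber, Mn\"ev universality
\end{abstract}

\maketitle

\section{Introduction}

Quiver mutation links Fomin--Zelevinsky's cluster algebras with tilting theory and with wall-crossing.
Keller \cite{Kel11} singled out the maximal green sequences,
each of which factors the refined Donaldson--Thomas invariant of a quiver into finitely many quantum dilogarithms.
For acyclic quivers, Qiu \cite{Qiu15} identified them with the paths of simple tilts
from the standard heart to its shift, and showed that $c$-sortable words are green sequences.

The sequences that occur in physics are the \emph{linear} ones,
whose $c$-vectors are sorted by the phases of a central charge.
They list the BPS states when there are only finitely many \cite{ACC13}.
Write $\Fin(Q)$ for the set of central charges of $Q$ that induce a maximal green sequence.
Its components are the \emph{finite chambers}, and the basic problem is to decide whether there are any and to describe them.
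Maximal green sequences are known to exist for many families of quivers
(see the survey \cite{Kel20} and \cite{Yak26}), and finite chambers were constructed for many
quivers of finite mutation type in \cite{ACC13}.
Linearity was studied by Igusa \cite{Igu20} and Apruzzese--Igusa \cite{AI20}.
Not every maximal green sequence is linear,
and Li--Qu \cite{LQ26} recently gave one that is not induced by any stability function.
We show that, for general quivers, the finite chamber problem contains
the problem of solving an arbitrary system of strict polynomial inequalities.

The first obstacle is that a quiver usually has many maximal green sequences,
and its mutation class has many more. We remove it in \S\ref{sec:check}.
Denote by $\R(\gamma)$ the space of central charges that induce the sequence $\gamma$.

\begin{theorem}\label{thm:0.1}
Let $\gamma$ be a maximal green sequence of length $m$ for a quiver $Q$.
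There is an explicit quiver $Q^\gamma$, obtained by adding $m$ vertices to $Q$, with the following properties.
\begin{itemize}
\item $Q^\gamma$ has exactly one maximal green sequence $\gamma^+$.
\item Every maximal green sequence of every quiver mutation equivalent to $Q^\gamma$ is a rotation of $\gamma^+$.
\item $\Fin(Q^\gamma)$ is homotopy equivalent to $\R(\gamma)$.
\end{itemize}
\end{theorem}

In \S\ref{sec:sort} we take $Q$ to be a disjoint union of quivers of type $A_3$, and
$\gamma$ to be the $c$-sorting word of the longest element with its commuting letters reordered.
We show that $\R(\gamma)$ can then have any prescribed finite homotopy type.
This leads to our main result.

\begin{theorem}\label{thm:0.2}
Let $S\subset\RR^k$ be defined by finitely many strict polynomial inequalities with integer coefficients.
There is a quiver $Q$, with at most six arrows between any two vertices and with exactly one maximal green sequence, such that
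\begin{itemize}
\item $\Fin(Q)$ is homotopy equivalent to $S$;
\item for every $Q'$ mutation equivalent to $Q$, the space $\Fin(Q')$ is empty or homotopy equivalent to $S$.
\end{itemize}
Moreover, it is $\exists\RR$-hard to decide whether a quiver has a finite chamber,
and also to decide whether some quiver in its mutation class has one.
\end{theorem}

Here $\exists\RR\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the existential theory of the reals.
Every finite simplicial complex is homotopy equivalent to a set $S$ as above.
In particular, a single ordered spectrum can occur in arbitrarily many different chambers,
and a chamber can have any finitely presented fundamental group.
Finite chambers can also be extremely thin (Corollary~\ref{cor:thin}).
The last statement of Theorem~\ref{thm:0.2} is only a lower bound:
we do not know whether the existence of a finite chamber, or of a maximal green sequence, is decidable.

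The model for these results is Mn\"ev's universality theorem \cite{Mne88}, which we use.
Ordered straight-line programs and quadrilaterals are familiar from its proofs by Shor \cite{Sho91} and Richter-Gebert \cite{RG95},
and Hoffmann--Merckx \cite{HM18} proved universality for the order of the slopes of a planar point set.
Multiple arrows were used to obstruct green sequences by Muller \cite{Mul16} and
Br\"ustle--Hermes--Igusa--Todorov \cite{BHIT17}.
The sequence $\gamma^+$ is a shuffle of the kind studied in \cite{BMRYZ20}.
For $\mathrm{NP}$-hardness of other questions about quiver mutation, see Soukup \cite{Sou23}.

We orient frozen arrows as in \cite{Qiu15}.
Statements quoted from papers that use Keller's orientation are therefore applied to the opposite quiver.

\section{Preliminaries}

Quivers are finite and have no loops or $2$-cycles.
For a quiver $Q$, let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$.
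Let $\omega$ be the skew-symmetric form on $\ZZ^{Q_0}$ with $\omega(e_i,e_j)=b_{ij}$.
We write $[b]_+=\max(b,0)$, and $\simeq$ for homotopy equivalence.

\subsection{Green mutation sequences}

Add a frozen vertex $i'$ and an arrow $i'\to i$ for each $i\in Q_0$.
After any sequence of mutations, the \emph{$c$-vector} of a vertex $j$ is $c_j=(b_{i'j})_{i\in Q_0}$.
The vertex is \emph{green} if $c_j\geq0$ and \emph{red} if $c_j\leq0$.
By the matrix mutation rule, mutation at a green vertex $k$ acts by
\begin{equation}\label{eq:mut}
 c_k\mapsto -c_k,\qquad c_j\mapsto c_j+[b_{kj}]_+c_k\quad(j\neq k),
\end{equation}
and it preserves the identity
\begin{equation}\label{eq:form}
 b_{ij}=\omega(c_i,c_j).
\end{equation}
Here $b_{ij}$ refers to the current quiver and $\omega$ to the initial one.

A sequence $\gamma=k_1\ldots k_m$ is \emph{maximal green} if it mutates only green vertices and ends with all vertices red.
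Let $\{c_j^t\}_{j\in Q_0}$ be the basis of $c$-vectors after $t$ steps, and put $\beta_t=c_{k_t}^{t-1}$.
Call a vertex \emph{blocked} if at least two arrows go from it to some other unfrozen vertex.

\begin{proposition}\label{pp:known}
Let $\gamma=k_1\ldots k_m$ be a maximal green sequence for $Q$.
\numbers
\item The final $c$-vectors are the $-e_i$ in some order \cite[Proposition~2.10]{BDP14},
and every $e_i$ occurs among the $\beta_t$ \cite{Mul16}, \cite[\S4]{Kel20}.
\item If $c_k^m=-e_{k_1}$, then $k_2\ldots k_mk$ is a maximal green sequence for $\mu_{k_1}(Q)$ \cite{BHIT17}.
\item The sequence $\gamma$ never mutates a blocked vertex \cite{BHIT17,Mul16}.
\ends
\end{proposition}

A \emph{rotation} of $\gamma$ is a sequence obtained by applying $2^\circ$ any number of times, up to isomorphism of quivers.

We also need the description of green mutation by tilting.
For acyclic $Q$, which is the case used in Theorem~\ref{thm:0.2}, the category below is $\mathcal{D}^b(\mathrm{mod}\,\CC Q)$
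\cite[\S3]{Qiu15}.
In general it is the $3$-Calabi--Yau category of a non-degenerate potential \cite{Nag13}, \cite[\S7]{Kel12}.

\begin{proposition}\label{pp:hearts}
Given $\gamma$, there is a triangulated category with Grothendieck group $\ZZ^{Q_0}$ and a chain of finite length hearts
\[
 \h_0\geq\h_1\geq\cdots\geq\h_m=\h_0[-1]
\]
such that the simples of $\h_t$ have classes $c_j^t$.
The simple $X_t$ of $\h_{t-1}$ with class $\beta_t$ lies in $\h_0$, and $X_t[-1]$ lies in $\h_t$.
\end{proposition}

\subsection{Central charges and finite chambers}

A \emph{central charge} is an additive map $Z\colon\ZZ^{Q_0}\to\CC$ with $\operatorname{Re}Z(e_i)>0$ for all $i$.
The \emph{slope} of a non-zero vector $\beta\geq0$ is $\operatorname{Im}Z(\beta)/\operatorname{Re}Z(\beta)$.

\begin{definition}
The \emph{realization space} $\R(\gamma)$ of a maximal green sequence $\gamma$ is the open set of central charges
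for which $\beta_1,\ldots,\beta_m$ have strictly increasing slopes.
The sequence is \emph{linear} if $\R(\gamma)\neq\emptyset$.
The union of $\R(\gamma)$ over all maximal green sequences of $Q$ is denoted by $\Fin(Q)$.
\end{definition}

Up to the choice of a half plane and its orientation, $Z\in\R(\gamma)$ says that the $\beta_t$ are the classes of
all the $Z$-stable objects, listed by phase (cf.\ \cite{Kel11,Igu20}).
We only use the definition. The next lemma will give most of our homotopy equivalences.

\begin{lemma}\label{lem:fibre}
Let $U\subset\RR^a\times\RR^b$ be open and let $\pi$ be the projection to $\RR^a$.
If every fibre of $U\to\pi(U)$ is weakly contractible (for instance, convex), then $U\to\pi(U)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The map is a microfibration because $U$ is open, so it is a Serre fibration by \cite[Lemma~2.2]{Wei05}.
Hence it is a weak equivalence of manifolds.
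\end{proof}

\begin{lemma}\label{lem:rot}
If $\gamma'$ is a rotation of $\gamma$, then $\R(\gamma')\simeq\R(\gamma)$.
\end{lemma}
\begin{proof}
Let $\widetilde\R$ be the space of additive maps $Z\colon\ZZ^{Q_0}\to\CC=\RR^2$ with
$\det(Z(\beta_s),Z(\beta_t))>0$ for all $s<t$.
The quotient $\widetilde\R/S^1$ is the slice where $Z(\beta_1)\in\RR_{>0}$.
Since every $e_i$ is one of the $\beta_t$, the map $\R(\gamma)\to\widetilde\R/S^1$ is onto, with open intervals as fibres.
So it is a homotopy equivalence.
Now rotate once, and identify the new standard basis with $\{c^1_j\}$.
By \eqref{eq:mut}, the vectors $\beta_1,\ldots,\beta_m$ are replaced by $\beta_2,\ldots,\beta_m,-\beta_1$.
This does not change $\widetilde\R$.
\end{proof}

\subsection{Mn\"ev's theorem}

For $d\geq3$ points $(x_i,y_i)$ in the plane, put
\[
 \Delta_{ijk}=x_iy_j-x_iy_k+x_jy_k-x_jy_i+x_ky_i-x_ky_j .
\]
A \emph{planar type} $\tau$ prescribes a strict order of the $x_i$, a strict order of the $y_i$,
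and a non-zero sign for each $\Delta_{ijk}$ with $i<j<k$.
Let $\Pl(\tau)\subset\RR^{2d}$ be the set of configurations of type $\tau$.

\begin{theorem}[Mn\"ev \cite{Mne88}, Shor \cite{Sho91}; see also {\cite[\S8.6]{BLSWZ}}]\label{thm:mnev}
Every set $S$ as in Theorem~\ref{thm:0.2} is homotopy equivalent to some $\Pl(\tau)$.
It is $\exists\RR$-hard to decide whether $\Pl(\tau)\neq\emptyset$.
\end{theorem}

The theorem is usually stated for uniform oriented matroids of rank three.
To obtain the form above, take the first three vectors of a realization to be the standard basis,
and scale all vectors but the first two to the form $(x_i,y_i,1)$.
The determinants that involve exactly one of the first two vectors are $\pm(y_i-y_j)$ and $\pm(x_i-x_j)$.
So the realization space differs from $\Pl(\tau)$ only by Euclidean factors, which come from scalings and translations.

\section{Green mutation with checkpoints}\label{sec:check}

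In this section we prove Theorem~\ref{thm:0.1}.
Fix a maximal green sequence $\gamma=k_1\ldots k_m$ for $Q$.

\subsection{The checkpoint extension}

Let $\ell_t\colon\ZZ^{Q_0}\to\ZZ$ be the linear form with $\ell_t(c_j^t)=1$ for all $j\in Q_0$.

\begin{lemma}\label{lem:sign}
We have $\ell_t(\beta_s)\geq1$ for $s>t$, and $\ell_t(\beta_s)\leq-1$ for $s\leq t$.
\end{lemma}
\begin{proof}
The form $\ell_t$ computes the length of objects of $\h_t$.
An object that lies in two comparable hearts lies in every heart between them.
If $s>t$, then $X_s\in\h_0\cap\h_{s-1}\subset\h_t$.
If $s\leq t$, then $X_s[-1]\in\h_s\cap\h_m\subset\h_t$.
\end{proof}

\begin{definition}
The \emph{checkpoint extension} $Q^\gamma$ contains $Q$ as a full subquiver and has new unfrozen vertices $v_1,\ldots,v_m$.
Its remaining arrows are given by
\[
 \omega(e_j,e_{v_t})=2\ell_t(e_j)\quad(j\in Q_0),\qquad
 \omega(e_{v_u},e_{v_t})=2\quad(u>t).
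\]
Put $\gamma^+=k_1v_1k_2v_2\ldots k_mv_m$.
\end{definition}

\begin{proposition}\label{pp:check}
The sequence $\gamma^+$ is maximal green for $Q^\gamma$, and we have the following.
\numbers
\item At each step, every vertex other than the one being mutated is blocked.
Hence $\gamma^+$ is the only maximal green sequence of $Q^\gamma$.
\item When $v_t$ is mutated, it receives exactly two arrows from every other vertex.
\item $\Fin(Q^\gamma)=\R(\gamma^+)\simeq\R(\gamma)$.
\ends
\end{proposition}
\begin{proof}
We show by induction on $s$ that, just before $k_s$ is mutated,
the $c$-vector of $j\in Q_0$ is $c_j^{s-1}$, and that of $v_t$ is $-e_{v_t}$ for $t<s$ and $e_{v_t}$ for $t\geq s$.
This is clear for $s=1$. Assume it for $s$ and write $k=k_s$.
By \eqref{eq:form} and Lemma~\ref{lem:sign},
\[
 b_{v_t,k}=2\,|\ell_t(\beta_s)|\geq2\quad\text{for all }t .
\]
For $j\in Q_0-\{k\}$, formula \eqref{eq:mut} gives $c_j^{s-1}=c_j^s+[b_{kj}]_+c_k^s$. Therefore
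\[
 b_{j,v_s}=2\ell_s(c_j^{s-1})=2+2[b_{kj}]_+\geq2 .
\]
So all vertices but $k$ are blocked.
The vertex $k$ is green and has no arrow to any $v_t$.
Mutating it therefore turns $c_j^{s-1}$ into $c_j^s$ and fixes the $c$-vectors of the $v_t$.

After this mutation, \eqref{eq:form} gives $b_{j,v_s}=2\ell_s(c_j^s)=2$ for $j\in Q_0$ and $b_{v_t,v_s}=2$ for $t\neq s$.
Thus $v_s$ is a green sink and all other vertices are blocked.
Mutating $v_s$ changes only its own $c$-vector, which completes the induction.
At the end all vertices are red.
With $3^\circ$ of Proposition~\ref{pp:known}, this proves $1^\circ$ and $2^\circ$.

The vectors mutated along $\gamma^+$ are $\beta_1,e_{v_1},\ldots,\beta_m,e_{v_m}$.
So restriction of central charges maps $\R(\gamma^+)$ onto $\R(\gamma)$, and each fibre is a product of convex sectors.
Now $3^\circ$ follows from Lemma~\ref{lem:fibre}.
\end{proof}

\subsection{Green sequences in the mutation class}\label{sec:class}

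Choose a non-degenerate potential on $Q^\gamma$ over $\CC$ \cite{DWZ08}.
Its Jacobian algebra is finite dimensional because $Q^\gamma$ has a maximal green sequence \cite{BDP14}.
Let $\mathcal{C}$ be its cluster category \cite{Ami09},
and let $\EG$ be the graph of basic cluster tilting objects reachable from the initial one.
We use the following standard facts \cite{KY11,Pla11,Kel12}.
\begin{itemize}
\item For $T\in\EG$, the algebra $\End(T)$ is a Jacobian algebra, and mutation of $T$ induces mutation of its quiver.
In particular, every quiver in the mutation class of $Q^\gamma$ occurs.
\item A maximal green sequence for the quiver of $T$ leads from $T$ to $DT$.
Here $D$ is the suspension or its inverse, depending only on conventions.
It is an automorphism of $\EG$ that preserves quivers.
\end{itemize}
An edge of a connected graph is a \emph{bridge} if its removal disconnects the graph.

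\begin{lemma}\label{lem:bridge}
Suppose that a vertex $v$ of the quiver of $T\in\EG$ receives exactly two arrows from every other vertex.
Then the edge between $T$ and $\mu_v(T)$ is a bridge of $\EG$.
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app}.
\end{proof}

The next theorem and Proposition~\ref{pp:check} together give Theorem~\ref{thm:0.1}.

\begin{theorem}\label{thm:class}
Every maximal green sequence of a quiver $Q'$ mutation equivalent to $Q^\gamma$ is a rotation of $\gamma^+$,
and $Q'$ has at most one. Hence $\Fin(Q')$ is empty or homotopy equivalent to $\R(\gamma)$.
\end{theorem}
\begin{proof}
Call a path in $\EG$ \emph{legal} if it never mutates a blocked vertex.
A maximal green sequence is a legal path from some object to its image under $D$.
Its translates by the powers of $D$ thus form a legal path that is infinite in both directions.
Let $L$ be this path for $\gamma^+$, which starts at $T$,
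and let $L'$ be this path for a maximal green sequence $\gamma'$ of $Q'$, which starts at $T'$.

Let $E$ be the edge of $\gamma^+$ that mutates $v_1$. It is a bridge by Lemma~\ref{lem:bridge}.
After this mutation $v_1$ is blocked, so a legal path can cross $E$ in one direction only, and hence at most once.
In particular $L$ crosses $E$ exactly once.
It follows that the edges $D^kE$, $k\in\ZZ$, are distinct,
and that $D^{-k}T$ and $D^kT$ lie on opposite sides of $E$ for $k\gg0$.

Choose a finite path from $T$ to $T'$. It contains only finitely many of the edges $D^kE$.
So $D^kT'$ and $D^kT$ lie on the same side of $E$ for $|k|\gg0$.
Therefore $L'$ crosses $E$ as well.

By $1^\circ$ of Proposition~\ref{pp:check}, a legal path that meets $L$ follows $L$ from then on.
This also shows that $L$ has no repeated vertex, since otherwise it would use only finitely many of the edges $D^kE$ with $k>0$.
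So, for $k\gg0$, the path $D^k\gamma'$ is the segment of $L$ from $D^kT'$ to $D^{k+1}T'$.
That segment is a rotation of $\gamma^+$, and it is the only legal path between its ends.
The last claim follows from Lemma~\ref{lem:rot} and Proposition~\ref{pp:check}.
\end{proof}

\section{C-sortable words}\label{sec:sort}

Let $Q_N$ be the disjoint union of $N$ copies of $1\to2\to3$.
For one copy, with $c=s_1s_2s_3$, the $c$-sorting word of the longest element is $s_1s_2s_3|s_1s_2|s_1$.
By \cite{Qiu15}, or directly from Table~\ref{table}, the sequence $123121$ is maximal green, and its vectors $\beta_t$ are
\begin{equation}\label{eq:roots}
 e_1,\quad e_1+e_2,\quad e_1+e_2+e_3,\quad e_2,\quad e_2+e_3,\quad e_3 .
\end{equation}
A \emph{shuffle} is any interleaving of the $N$ copies of this sequence.
It is a maximal green sequence for $Q_N$, and it differs from a $c$-sorting word only in the order of commuting letters.
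We show that shuffles can encode a restricted kind of arithmetic, and that this arithmetic can encode any planar type.

\subsection{Slopes in type $A_3$}

Let $\Omega=\{s\in\RR^6\mid s_1<\cdots<s_6\}$. For $s\in\Omega$ put
\[
 \Phi(s)=\varphi(s_3)+\varphi(s_4)-\varphi(s_2)-\varphi(s_5),
 \qquad\text{where }\varphi(z)=\log\frac{z-s_1}{s_6-z}.
\]
Note that $\Phi$ is strictly monotone in each of $s_2,\ldots,s_5$.

\begin{lemma}\label{lem:quad}
The six slopes of \eqref{eq:roots}, together with $\operatorname{Re}Z(e_1)$, give a homeomorphism
\[
 \R(123121)\cong\{s\in\Omega\mid\Phi(s)=0\}\times\RR_{>0}.
\]
\end{lemma}
\begin{proof}
Let $Z$ be any central charge for which $e_1,e_2,e_3$ have slopes $s_1<s_4<s_6$.
Put $P_j=Z(e_1+\cdots+e_j)$ for $0\leq j\leq3$, and let $O$ be the intersection of the lines $P_0P_1$ and $P_2P_3$.
Then $P_i=O-u_i(1,s_1)$ for $i=0,1$ and $P_j=O+u_j(1,s_6)$ for $j=2,3$, with all $u_i,u_j>0$.
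The slope $z$ of $P_iP_j$ satisfies $\varphi(z)=\log u_j-\log u_i$.
The slopes $s_2,s_3,s_4,s_5$ belong to $P_0P_2$, $P_0P_3$, $P_1P_2$, $P_1P_3$, so they satisfy the equation $\Phi=0$.

Conversely, let $s\in\Omega$ with $\Phi(s)=0$, and give $e_1,e_2,e_3$ the slopes $s_1,s_4,s_6$.
The slopes $s_2\in(s_1,s_4)$ and $s_5\in(s_4,s_6)$ determine the ratios of the three real parts.
By the first paragraph and the monotonicity of $\varphi$, the slope of $e_1+e_2+e_3$ is then $s_3$.
\end{proof}

Put $\eps=(+,-,+,+,-,+)$.

\begin{lemma}\label{lem:mono}
Let $s\neq s'$ be points of $\Omega$ with $\Phi(s)=0$, and let $\kappa\in\{+,-\}$.
If $\kappa\eps_i(s_i'-s_i)\geq0$ for all $i$, then $\kappa\Phi(s')>0$.
\end{lemma}
\begin{proof}
We claim that $\partial\Phi/\partial s_i$ has sign $\eps_i$ at every zero of $\Phi$.
This is clear for $2\leq i\leq5$. With $\varphi_i=\varphi(s_i)$, we have
\[
 (s_6-s_1)\frac{\partial\Phi}{\partial s_1}=e^{-\varphi_2}+e^{-\varphi_5}-e^{-\varphi_3}-e^{-\varphi_4},\qquad
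 (s_6-s_1)\frac{\partial\Phi}{\partial s_6}=e^{\varphi_2}+e^{\varphi_5}-e^{\varphi_3}-e^{\varphi_4}.
\]
At a zero we have $\varphi_2<\varphi_3<\varphi_4<\varphi_5$ and $\varphi_2+\varphi_5=\varphi_3+\varphi_4$,
so both expressions are positive by convexity. This proves the claim.
On the segment from $s$ to $s'$, the function $\kappa\Phi$ therefore starts at zero and has positive derivative at each of its zeros.
So it is positive on the rest of the segment.
\end{proof}

\subsection{Programs as shuffles}

\begin{definition}
A \emph{program} $\Pi$ consists of a finite totally ordered set $(V,\prec)$ of variables and a list of \emph{instructions}
\begin{equation}\label{eq:instr}
 (u_1+g)(u_4+g)=(u_2+g)(u_3+g),\qquad u_1\prec u_2\prec u_3\prec u_4,\quad g\in\{0,1\}.
\end{equation}
In each instruction one variable, which occurs in no earlier instruction, is designated as the \emph{output}.
The variables that are not outputs are the \emph{inputs}.
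We assume that every variable occurs, and that both values of $g$ occur.
A \emph{solution} is a strictly increasing map $V\to\RR_{>0}$ that satisfies all instructions.
\end{definition}

A solution is determined by its inputs, so the space $\Sol(\Pi)$ of solutions is an open subset of a Euclidean space.

We now attach a shuffle $\gamma_\Pi$ to $\Pi$.
Enlarge $V$ to a set of \emph{labels} by adding three symbols $o_1\prec o_0\prec V\prec o_\infty$.
For each instruction \eqref{eq:instr} and each sign $\kappa$, take one copy of $1\to2\to3$.
List the copies in the order of the instructions.
Call the six mutations of a copy its \emph{slots}, and give them the labels
\begin{equation}\label{eq:labels}
 o_g,\ u_1,\ u_2,\ u_3,\ u_4,\ o_\infty .
\end{equation}
The \emph{side} of the $i$-th slot is $-\kappa\eps_i$ if its label is the output of the instruction, and $\kappa\eps_i$ otherwise.
Order all slots by the following rules.
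\begin{itemize}
\item Slots with different labels are ordered by their labels.
\item Among slots with the same label, those on the negative side come first.
\item Among slots with the same label and side, those of earlier copies are nearer to the other side.
\end{itemize}
This order is the shuffle $\gamma_\Pi$.
Every label has slots on both sides.
For an output, the two innermost slots belong to the two copies of the instruction that computes it.
These two copies will give a lower and an upper bound for the output.

\begin{proposition}\label{pp:shuffle}
We have $\R(\gamma_\Pi)\simeq\Sol(\Pi)$.
\end{proposition}
\begin{proof}
Let $\mathcal{S}$ be the space of strictly increasing real functions $s$ on the slots that satisfy $\Phi=0$ on each copy.
By Lemma~\ref{lem:quad}, $\R(\gamma_\Pi)\simeq\mathcal{S}$.

A \emph{marking} is a strictly increasing real function $z$ on the labels that satisfies $\Phi=0$ on each tuple \eqref{eq:labels}.
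Write $z_1,z_0,z_\infty$ for its values at $o_1,o_0,o_\infty$, and put
\begin{equation}\label{eq:mobius}
 f(\zeta)=\frac{\zeta-z_0}{z_\infty-\zeta}\cdot\frac{z_\infty-z_1}{z_0-z_1},
 \qquad\text{so that}\qquad
 f(\zeta)+1=\frac{\zeta-z_1}{z_\infty-\zeta}\cdot\frac{z_\infty-z_0}{z_0-z_1}.
\end{equation}
Then $f$ is an increasing bijection $(z_0,z_\infty)\to\RR_{>0}$,
and $\Phi=0$ holds on \eqref{eq:labels} exactly when $f\circ z$ satisfies \eqref{eq:instr}.
Hence the space $\mathcal{B}$ of markings is homeomorphic to $\Sol(\Pi)\times\{z_1<z_0<z_\infty\}$.

Let $\mathcal{M}$ be the space of pairs $(s,z)\in\mathcal{S}\times\mathcal{B}$ such that, for every label $u$,
the number $z(u)$ lies strictly between the values of $s$ on the negative and on the positive slots labelled $u$.
The equations $\Phi=0$ determine the output slot of each copy, and the marks of the outputs, as smooth functions of the other entries.
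In terms of those other entries, $\mathcal{M}$ is an open subset of a Euclidean space,
and its maps to $\mathcal{S}$ and $\mathcal{B}$ are coordinate projections.
By Lemma~\ref{lem:fibre}, it suffices to show that both maps have non-empty, weakly contractible fibres.

First, fix $s\in\mathcal{S}$.
For each input and each of $o_1,o_0,o_\infty$, choose a mark anywhere between the two sides of that label.
We claim that this choice extends uniquely to a point of $\mathcal{M}$; the fibre is then a product of intervals.
Treat the instructions in order.
In the next tuple \eqref{eq:labels}, all labels except the output $u$ are already marked.
Let $z[\zeta]$ be the tuple of these five marks with $\zeta$ in the output position.
Let $\zeta_+$ and $\zeta_-$ be the values of $s$ on the output slots of the two copies.
For $\zeta$ between them, $z[\zeta]$ lies in $\Omega$.
In the five other positions, the values on the copy of sign $\kappa$ differ from the marks with signs $\kappa\eps_i$.
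So Lemma~\ref{lem:mono} gives $\kappa\Phi(z[\zeta_\kappa])<0$ for both signs $\kappa$.
Hence $\Phi(z[\zeta])$ has a unique zero, and it lies strictly between $\zeta_+$ and $\zeta_-$.
Since these are the innermost slots labelled $u$, this zero is the required mark $z(u)$.

Second, fix $z\in\mathcal{B}$. Call $|s(\sigma)-z(u)|$ the \emph{deviation} of a slot $\sigma$ labelled $u$.
For a copy of sign $\kappa$, start from the marks and move the five non-output slots slightly to their sides.
This makes $\kappa\Phi$ positive, by Lemma~\ref{lem:mono}.
So $\Phi=0$ is restored by moving the output slot slightly to its side.
Do this from the last copy to the first, each time with all deviations smaller than all those chosen before.
We obtain points of the fibre with arbitrarily small deviations.

Now let $K$ be a compact subset of the fibre.
Choose a point $s^*$ of the fibre whose deviations are all smaller than every deviation occurring in $K$.
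We contract $K$ to $s^*$ one copy at a time, from the first copy to the last.
For $s\in K$ and a copy of sign $\kappa$, move the five non-output slots linearly from their values in $s$ to their values in $s^*$.
At each moment Lemma~\ref{lem:mono} shows that $\kappa\Phi\leq0$ if the output slot has its value in $s$,
and $\kappa\Phi\geq0$ if it has its value in $s^*$.
So $\Phi=0$ for a unique output between these two values, and it varies continuously.
Thus every slot of the moving copy stays between its positions in $s$ and in $s^*$.
The earlier copies are already at $s^*$ and the later ones are still at $s$, so the order of the slots is preserved.
Hence the contraction stays in the fibre.
\end{proof}

\subsection{Planar types as programs}

A program has no addition.
It can, however, compose homotheties with different centres, and this is enough to test the sign of a determinant.

Fix a planar type $\tau$ on $d$ points.
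For a triple $J=(i<j<k)$, put
\begin{gather*}
 (m_1,\ldots,m_6)=(x_iy_j,\ x_iy_k,\ x_jy_k,\ x_jy_i,\ x_ky_i,\ x_ky_j),\\
 D_0=0,\qquad D_h=m_1-m_2+\cdots+(-1)^{h-1}m_h .
\end{gather*}
Thus $D_6=\Delta_{ijk}$.

The program $\Pi_\tau$ has inputs $p,e,q$, inputs $\xi_i,\eta_i$ for $1\leq i\leq d$, and an input $r_0^J$ for each triple $J$.
It first computes variables $\sigma_{ij}$, for $i\neq j$, by
\begin{equation}\label{eq:sigma}
 e\,\sigma_{ij}=\eta_j\,\xi_i .
\end{equation}
Then, for each triple $J$ and for $h=1,\ldots,6$, it computes variables $a_h,b_h,r_h$, where we omit the superscript $J$.
Let $\sigma_h$ be the variable $\sigma_{\bullet\bullet}$ with the same indices as the monomial $m_h$.
Let $h'$ be the even and $h''$ the odd member of $\{h-1,h\}$. The instructions are
\begin{equation}\label{eq:three}
 e\,r_{h'}=\sigma_h\,a_h,\qquad (p+1)(b_h+1)=(a_h+1)(q+1),\qquad e\,r_{h''}=\sigma_h\,b_h .
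\end{equation}
For odd $h$ they are listed from left to right, with outputs $a_h,b_h,r_h$.
For even $h$ they are listed from right to left, with outputs $b_h,a_h,r_h$.

Enumerate the triples as $J_1,\ldots,J_M$. The order on the variables is
\[
 p\prec e\prec\{\eta_j\}\prec\{\xi_i\}\prec\{\sigma_{ij}\}\prec A(J_1)\prec\cdots\prec A(J_M)
 \prec q\prec B(J_1)\prec\cdots\prec B(J_M),
\]
where the blocks are ordered internally by $\tau$ as follows.
\begin{itemize}
\item The $\eta_j$ are ordered like the $y_j$, the $\xi_i$ like the $x_i$, and the $\sigma_{ij}$ lexicographically by $(y_j,x_i)$.
\item The block $A(J)$ starts with $a_1,\ldots,a_6$, ordered oppositely to $\sigma_1,\ldots,\sigma_6$.
It ends with $r_0,r_2,r_4,r_6$, ordered like $-y_j,-y_k,-y_i,-y_j$.
The tie is broken by putting $r_0\prec r_6$ exactly when $\tau$ prescribes $\Delta_{ijk}>0$.
\item The block $B(J)$ starts with $b_1,\ldots,b_6$, ordered like $a_1,\ldots,a_6$.
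It ends with $r_1,r_3,r_5$, ordered like $x_i,x_j,x_k$.
\end{itemize}
With this order, all of \eqref{eq:sigma} and \eqref{eq:three} have the form \eqref{eq:instr}.

\begin{proposition}\label{pp:program}
We have $\Sol(\Pi_\tau)\simeq\Pl(\tau)$, via $x_i=\xi_i/e$ and $y_i=\eta_i/e$.
\end{proposition}
\begin{proof}
Put $\rho=(q+1)/(p+1)>1$ and $w=1-1/\rho$.
Then $\sigma_{ij}=ex_iy_j$ and $q=\rho(p+w)$. The instructions \eqref{eq:three} say that
\[
 a_h=r_{h'}/m_h,\qquad b_h=\rho(a_h+w),\qquad r_{h''}=\rho(r_{h'}+wm_h).
\]
By induction on $h$, we get
\begin{equation}\label{eq:r}
 r_h=r_0+wD_h\quad(h\text{ even}),\qquad r_h=\rho(r_0+wD_h)\quad(h\text{ odd}).
\end{equation}

Let $\Pl_1\subset\Pl(\tau)$ consist of the configurations with positive coordinates
in which the products $x_iy_j$, $i\neq j$, are ordered like the $\sigma_{ij}$ and,
for each triple, the $D_h$ with $h$ of equal parity are ordered like the $r_h$.
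Let $\Pl_2\subset\Pl_1$ be given by $1<y_j<x_i<x_ky_l$ for all $i,j$ and all $k\neq l$.
By \eqref{eq:r}, every solution gives a point $(x,y)$ of $\Pl_2$.

As coordinates on $\Sol(\Pi_\tau)$ we use $x$, $y$, $\rho$ and $\bar p,\bar e,\bar r_0^J$, where a bar means division by $w$.
Divide the variables below $q$ by $w$, and the other variables by $\rho w$.
The quotients are
\begin{gather*}
 \bar p,\quad \bar e,\quad \bar ey_j,\quad \bar ex_i,\quad \bar ex_iy_j,\quad
 (\bar r_0+D_{h'})/m_h,\quad \bar r_0+D_{h'},\\
 \bar p+1,\quad (\bar r_0+D_{h'})/m_h+1,\quad \bar r_0+D_{h''},
\end{gather*}
and they do not involve $\rho$.
So $\rho$ is constrained only by $\rho>1$ and by the inequality between $q$ and its predecessor.
Both are lower bounds, and forgetting $\rho$ is a homotopy equivalence by Lemma~\ref{lem:fibre}.

For fixed $(x,y)\in\Pl_2$, the remaining constraints are strict affine inequalities in $\bar p,\bar e,\bar r_0^J$.
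They define a convex set.
It is non-empty: the $m_h$ exceed $1$ and are ordered like the $\sigma_h$, so we may take
$0<\bar p<\bar e\ll\bar r_0^{J_1}\ll\cdots\ll\bar r_0^{J_M}$.
Hence $\Sol(\Pi_\tau)\simeq\Pl_2$.

It remains to see that the inclusions $\Pl_2\subset\Pl_1\subset\Pl(\tau)$ are homotopy equivalences.
Suppose that $G=\RR^2$ or $G=\RR_{>0}^2$ acts on an open set $P$ of a Euclidean space, that $U\subset P$ is open,
and that $\{g\in G\mid g\cdot\mathbf{x}\in U\}$ is non-empty and convex for each $\mathbf{x}\in P$.
Lemma~\ref{lem:fibre}, applied to $\{(\mathbf{x},g)\mid g\cdot\mathbf{x}\in U\}\cong U\times G$,
shows that $U\subset P$ is a homotopy equivalence.

For $\Pl_2\subset\Pl_1$, use the action $(x,y)\mapsto(\lambda x,\mu y)$.
The conditions $1<\mu y_j<\lambda x_i$ and $x_i<\mu x_ky_l$ are affine in $(\lambda,\mu)$, and they hold for $\lambda\gg\mu\gg0$.

For $\Pl_1\subset\Pl(\tau)$, translate all points by $(X,Y)$.
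Every condition defining $\Pl_1$ is affine in $(X,Y)$, because the term $XY$ cancels.
Up to terms independent of $X$ and $Y$, translation turns
\begin{align*}
 x_iy_j-x_ky_l&\quad\text{into}\quad X(y_j-y_l)+Y(x_i-x_k),\\
 (D_0,D_2,D_4,D_6)&\quad\text{into}\quad X\,(0,\ y_j-y_k,\ y_j-y_i,\ 0),\\
 (D_3-D_1,\ D_5-D_1)&\quad\text{into}\quad Y\,(x_j-x_i,\ x_k-x_i),
\end{align*}
and it fixes $D_6-D_0=\Delta_{ijk}$. So all the conditions hold for $X\gg Y\gg0$.
\end{proof}

\subsection{Main results}

Propositions~\ref{pp:shuffle} and \ref{pp:program} combine to give the following.

\begin{theorem}\label{thm:shuffle}
From a planar type $\tau$ on $d$ points one can construct, in polynomial time,
a shuffle $\gamma_\tau$ for $Q_N$ with $N=O(d^3)$ and $\R(\gamma_\tau)\simeq\Pl(\tau)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:0.2}]
For a planar type $\tau$, let $Q_\tau=(Q_N)^{\gamma_\tau}$ be the checkpoint extension.
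It has $9N$ vertices and can be constructed in polynomial time.
On each copy of $A_3$, every form $\ell_t$ restricts to one of the forms in Table~\ref{table}.
So $|\ell_t(e_j)|\leq3$, and $Q_\tau$ has at most six arrows between any two vertices.

By Proposition~\ref{pp:check} and Theorem~\ref{thm:shuffle}, the quiver $Q_\tau$ has exactly one maximal green sequence,
and $\Fin(Q_\tau)\simeq\Pl(\tau)$.
By Theorem~\ref{thm:class}, for every $Q'$ in its mutation class, $\Fin(Q')$ is empty or homotopy equivalent to $\Pl(\tau)$.
In particular the following are equivalent: $\Pl(\tau)\neq\emptyset$; $Q_\tau$ has a finite chamber;
some quiver in its mutation class has a finite chamber.
All claims now follow from Theorem~\ref{thm:mnev}.
\end{proof}

\subsection{Consequences}

\begin{corollary}
It is $\exists\RR$-complete to decide whether a given maximal green sequence of a disjoint union of Dynkin quivers is linear.
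\end{corollary}
\begin{proof}
The $\beta_t$ are positive roots, and linearity is the solvability of an explicit system of strict inequalities of degree at most two.
Hardness follows from Theorems~\ref{thm:shuffle} and \ref{thm:mnev}.
\end{proof}

Since $\Fin(Q)$ is an open cone, it contains central charges with values in $\ZZ[\sqrt{-1}]$ whenever it is non-empty.
They may all be very large.

\begin{corollary}\label{cor:thin}
There are a constant $C>0$ and quivers $Q$ with arbitrarily many vertices, say $n$, and at most six parallel arrows,
such that $\Fin(Q)\neq\emptyset$ and every $Z\in\Fin(Q)$ with values in $\ZZ[\sqrt{-1}]$ satisfies
\[
 \max_i|Z(e_i)|\geq2^{2^{Cn^{1/3}}}.
\]
\end{corollary}
\begin{proof}
By Goodman--Pollack--Sturmfels \cite{GPS89}, there is $C'>0$ with the following property.
For arbitrarily large $d$ there are $d$ points in general position such that every integral configuration
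with the same signs of the $\Delta_{ijk}$ has a coordinate of size at least $2^{2^{C'd}}$.
After a small rotation these points have a planar type $\tau$. Take $Q=Q_\tau$, so that $n=O(d^3)$.

Let $Z\in\Fin(Q)$ be integral, with $|Z(e_i)|\leq H$ for some $H\geq2$.
The slopes of the slots are rational numbers of height at most $3H$.
In the proof of Proposition~\ref{pp:shuffle}, mark each input and each of $o_1,o_0,o_\infty$
by the midpoint of its two innermost slots.
Then \eqref{eq:mobius} and Proposition~\ref{pp:program} give a rational point of $\Pl(\tau)$ whose coordinates have height $H^{O(1)}$.
Clearing denominators gives an integral configuration of size $H^{O(d)}$.
Hence $H^{O(d)}\geq2^{2^{C'd}}$, and the bound follows.
\end{proof}

\section{Example: two copies of type $A_3$}

\begin{table}[ht]
\caption{The sequence $123121$ for $1\to2\to3$}\label{table}
\begin{tabular}{c|c|ccc|c}
\toprule
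$t$ & $k_t$ & $c_1^t$ & $c_2^t$ & $c_3^t$ & $(\ell_t(e_1),\ell_t(e_2),\ell_t(e_3))$\\
\midrule
0 &   & $e_1$  & $e_2$      & $e_3$          & $(1,1,1)$\\
1 & 1 & $-e_1$ & $e_1+e_2$  & $e_3$          & $(-1,2,1)$\\
2 & 2 & $e_2$  & $-e_1-e_2$ & $e_1+e_2+e_3$  & $(-2,1,2)$\\
3 & 3 & $e_2$  & $e_3$      & $-e_1-e_2-e_3$ & $(-3,1,1)$\\
4 & 1 & $-e_2$ & $e_2+e_3$  & $-e_1-e_2-e_3$ & $(-2,-1,2)$\\
5 & 2 & $e_3$  & $-e_2-e_3$ & $-e_1$         & $(-1,-2,1)$\\
6 & 1 & $-e_3$ & $-e_2$     & $-e_1$         & $(-1,-1,-1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}
Write $Q_2$ as the union of $1\to2\to3$ and $4\to5\to6$, and consider the shuffle
\[
 \gamma=14\;52\;36\;14\;52\;14 .
\]
Let $s$ and $s'$ be the slopes on the two copies. A central charge in $\R(\gamma)$ would give
\[
 s_1<s_1'<s_2'<s_2<s_3<s_3'<s_4<s_4'<s_5'<s_5<s_6<s_6' .
\]
Then $s'-s$ has sign vector $\eps$ while $\Phi(s)=\Phi(s')=0$, which contradicts Lemma~\ref{lem:mono}.
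So $\gamma$ is not linear.
This is the mechanism by which a copy bounds its output in Proposition~\ref{pp:shuffle}.

The checkpoint extension $(Q_2)^\gamma$ has $18$ vertices, and its arrows can be read from Table~\ref{table}.
For instance, after three steps of $\gamma$ the first copy is in row $1$ and the second is in row $2$.
So the numbers $b_{j,v_3}$, for $j=1,\ldots,6$, are $-2,4,2,-4,2,4$.
The only maximal green sequence of this quiver is
\[
 1\,v_1\,4\,v_2\,5\,v_3\,2\,v_4\,3\,v_5\,6\,v_6\,1\,v_7\,4\,v_8\,5\,v_9\,2\,v_{10}\,1\,v_{11}\,4\,v_{12},
\]
and the quiver realizes the case $S=\emptyset$ of Theorem~\ref{thm:0.2}.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:bridge}}\label{app}

Let $T=\bigoplus_jT_j$ and $A=\End(T)$.
For $X\in\mathcal{C}$, consider the finite dimensional $A$-module $M(X)=\Ext^1_{\mathcal{C}}(T,X)$.
Its component at the vertex $j$ is $\Ext^1_{\mathcal{C}}(T_j,X)$, and it vanishes exactly when $X\in\operatorname{add}T$.
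If $X$ is rigid, then $M(X)$ is $\tau$-rigid and so has no self-extensions \cite[\S4]{AIR14}.
The new summand $T_v'$ of $\mu_v(T)$ is sent to the simple module at $v$.
For an $A$-module $M$, put $M'=\bigoplus_{j\neq v}M_j$ and
\[
 \psi(M)=\dim M_v-\dim M' .
\]

We claim that $\psi(M)\neq0$ if $M\neq0$ and $\Ext_A^1(M,M)=0$.
Suppose instead that $\dim M_v=\dim M'=r>0$.
The arrows at $v$ assemble into two linear maps $\phi_1,\phi_2$ between $M'$ and $M_v$.
These arrows lie on no oriented cycle, so they do not occur in the potential.
Hence we may replace $(\phi_1,\phi_2)$ by an arbitrary pair, keep the other maps, and still have an $A$-module.
The orbit of $M$ in its module variety is open, because $\Ext^1_A(M,M)=0$.
So a dense open set of pairs gives modules isomorphic to $M$.
On this set the binary form $\det(a\phi_1+b\phi_2)$ is constant up to a scalar.
This is impossible, since every binary form of degree $r$ over $\CC$ is such a determinant. The claim follows.

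Let $X$ be an indecomposable rigid object other than the $T_j$ with $j\neq v$.
Define its \emph{sign} to be negative if $X=T_v$, and to be the sign of $\psi(M(X))$ otherwise.
Suppose that $X\oplus Y$ is rigid and that both $X$ and $Y$ have a sign. We show that the signs agree.
If $Y=T_v$ and $X\neq T_v$, then $M(X)_v=0$, so $X$ is negative.
If neither is $T_v$ and the signs differ, then $\psi(M(X^a\oplus Y^b))=0$ for some $a,b>0$, which contradicts the claim.

Every cluster tilting object has at least one summand with a sign, and so has a well-defined sign itself.
Two neighbours in $\EG$ share all summands but one.
They therefore have the same sign unless the shared summands are exactly the $T_j$ with $j\neq v$,
that is, unless the two neighbours are $T$ and $\mu_v(T)$.
Since $T$ is negative and $\mu_v(T)$ is positive, the edge between them is a bridge.
\qed

\end{document}
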